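# A short proof of the Ihringer–Kupavskii theorem on regular intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ihringer and Kupavskii proved that, for every fixed $r$, an intersecting family of $k$-subsets of $[n]$ with comparable degrees has at most $C\binom{n-r}{k-r}$ members once $n>Ck$. We give a self-contained proof of about one page, with explicit constants. It consists of one application of the four functions inequality, a greedy choice and a union bound.

## 1. Introduction

Throughout, $n,k,r$ are positive integers, and $\binom{n-r}{k-r}=0$ if $k<r$. A family $\mathcal F\subseteq\binom{[n]}k$ is *intersecting* if no two of its members are disjoint. The *degree* of a point is the number of members containing it. The family is *$\alpha$-irregular* if its maximum degree is at most $\alpha$ times its minimum degree. It is *regular* if this holds with $\alpha=1$.

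**Theorem 1.** *Let $\alpha\ge1$ and $n\ge\max\{8,2\alpha\}\,r^2k$. Every $\alpha$-irregular intersecting family $\mathcal F\subseteq\binom{[n]}k$ satisfies*
$$|\mathcal F|\le 4(4r^2)^{r+1}\binom{n-r}{k-r}.$$

This is the main theorem of Ihringer and Kupavskii [6, Theorems 9 and 10], for all $r$ and $\alpha$, with the explicit constant $C(r,\alpha)=\max\{2\alpha r^2,\ 4(4r^2)^{r+1}\}$.

### Previous proofs and bounds

* **Juntas.** The proof in [6] is a deduction from the junta theorem of Dinur and Friedgut [4], which rests on the Fourier analysis of Boolean functions.

* **Shifting.** Frankl and Wang [5] proved the following for $k>d\ge2$ and $n\ge4(d-1)dk$: an intersecting family with more than $2^dd^{2d+1}\binom{n-d-1}{k-d-1}$ members has a point of degree greater than $|\mathcal F|/d$. This yields the theorem of [6] with constants somewhat better than ours, and it is the most elementary earlier proof that I know of. It uses shifting under a degree constraint, an analysis of the pairs that resist shifting, the Kruskal–Katona theorem, and bounds for shifted cross $t$-intersecting families. Zhang [10, Lemma 3.1] recently gave a shorter argument of this kind for $r=4$. It retains constrained shifting, the analysis of resistant pairs, and a structural lemma on shifted cross-intersecting families.

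* **Spread approximation.** Kupavskii and Zakharov [8] proved the stronger bound $2^{-\lfloor n/(4k)\rfloor}\binom nk$ for regular intersecting families, using the spread lemma of [3]. They require $n>2^{13}k\log_2(2k)$, so their result does not cover the range $n>Ck$.

* **Global hypercontractivity.** Keller, Lifshitz and Marcus [7] proved a bound $c_1e^{-c_2/p}$ on the $p$-biased measure of intersecting families satisfying a weak regularity condition. They use their sharp hypercontractive inequality for global functions.

### What is new

The contribution is the proof. It uses no Fourier analysis, shifting, shadow estimates or spread lemma. Its only tool is the four functions inequality, whose few-line proof is included, so Section 2 depends on no outside result.

The idea is that a sparse random set usually contains all but fewer than $r$ points of some member of a large family. We use this $r$ times to find members whose leftover parts are pairwise disjoint. We then use it once more, with a random set disjoint from the others. The last leftover part is too small to meet all $r$ earlier ones, and this produces two disjoint members.

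Studying the leftover part $A\setminus W$ for a random set $W$, and looking for disjoint members in disjoint random sets, are ideas from work on sunflowers and spread families [3, 8]. Lemma 2 below is a $k$-uniform relative of Talagrand's concentration inequalities for the biased cube [9].

## 2. The proof

**Four functions inequality** (Ahlswede and Daykin [1]). *Suppose that $a,b,c,d\colon2^{[n]}\to[0,\infty)$ satisfy $a(A)b(B)\le c(A\cup B)d(A\cap B)$ for all $A,B\subseteq[n]$. Then, summing over all subsets of $[n]$,*
$$\Big(\sum a\Big)\Big(\sum b\Big)\le\Big(\sum c\Big)\Big(\sum d\Big).$$

*Proof* (standard; see [2, Chapter 6]). For $n=1$, write $a_0=a(\emptyset)$, $a_1=a(\{1\})$, and so on. Since $a_0b_0\le c_0d_0$ and $a_1b_1\le c_1d_1$, it suffices to show that $x+y\le z+w$, where $x=a_0b_1$, $y=a_1b_0$, $z=c_1d_0$ and $w=c_0d_1$. We know that $x,y\le z$ and $xy\le zw$. The case $z=0$ is trivial. Otherwise $(z-x)(z-y)\ge0$ gives $x+y\le z+xy/z\le z+w$.

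For $n>1$, replace each of the four functions $f$ by $f'(X)=f(X)+f(X\cup\{n\})$, for $X\subseteq[n-1]$. This preserves the sums, and by the case $n=1$ it preserves the hypothesis. Now use induction. ∎

A *$q$-random set* contains each point of $[n]$ independently with probability $q$.

**Lemma 2.** *Let $0<q<1$, $n\ge2k/q$ and $\mathcal G\subseteq\binom{[n]}k$. If $W$ is a $q$-random set, then*
$$|\mathcal G|\cdot\Pr\big(|A\setminus W|\ge r\text{ for all }A\in\mathcal G\big)\le 2q^{-r}\binom{n-r}{k-r}.$$

*Proof.* We may assume $k\ge r$, since otherwise the left side is zero. Let $\mu$ be the distribution of $W$, let $\lambda=(1-q)/q$, and let $\mathcal B$ be the family of sets $B$ with $|A\setminus B|\ge r$ for all $A\in\mathcal G$. Put
$$a=\mathbf 1_{\mathcal G},\qquad b=\mu\cdot\mathbf 1_{\mathcal B},\qquad c=\mu,\qquad d(Z)=\lambda^{k-|Z|}\,\mathbf 1_{|Z|\le k-r}.$$
If $A\in\mathcal G$, $B\in\mathcal B$ and $t=|A\setminus B|$, then $\mu(B)=\lambda^t\mu(A\cup B)$ and $|A\cap B|=k-t\le k-r$. Thus $a(A)b(B)=c(A\cup B)d(A\cap B)$. For all other pairs, $a(A)b(B)=0$. The four functions inequality gives
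$$|\mathcal G|\,\mu(\mathcal B)\le\sum_{t=r}^k\lambda^t\binom n{k-t}.$$
Since $k\le qn$, we have $\frac{\lambda}{n-k}\le\frac1{qn}$. So the first term of the sum is at most $\big(\frac{\lambda n}{n-k}\big)^r\binom{n-r}{k-r}\le q^{-r}\binom{n-r}{k-r}$, and each later term is at most $\frac{\lambda k}{n-k}\le\frac12$ times the previous one. ∎

The next statement replaces the junta theorem.

**Proposition 3.** *Let $n\ge8r^2k$ and $M=2(4r^2)^{r+1}\binom{n-r}{k-r}$. If $\mathcal F\subseteq\binom{[n]}k$ is intersecting, then some set of at most $(r-1)^2$ points meets all but at most $M$ members of $\mathcal F$.*

*Proof.* Suppose not, and put $q=1/(4r^2)$. Applying Lemma 2 to the members of $\mathcal F$ that avoid a set $S$, we obtain:

> $(*)$ Fix $S$ with $|S|\le(r-1)^2$, and let $W$ be $q$-random. With probability at least $1-q$, some $A\in\mathcal F$ satisfies $A\cap S=\emptyset$ and $|A\setminus W|<r$.

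Let $W_1,\dots,W_r$ be independent $q$-random sets, with union $U$. Form $W_0$ by taking each point outside $U$ independently with probability $q/(1-q)^r\le2q$. Then $W_0$ is also $q$-random, and it is disjoint from $U$.

Fix an ordering of $\mathcal F$. For $j=0,1,\dots,r$ in turn, put $S_j=\bigcup_{1\le i<j}X_i$, so that $S_0=S_1=\emptyset$. Let $A_j$ be the first member of $\mathcal F$ with
$$A_j\cap S_j=\emptyset\quad\text{and}\quad|A_j\setminus W_j|<r,$$
and put $X_j=A_j\setminus W_j$. If there is no such member, say that step $j$ *fails* and put $X_j=\emptyset$. Consider three bad events.

1. *Some step fails.* The set $S_j$ is independent of $W_j$ and has at most $(r-1)^2$ points. By $(*)$, this event has probability at most $(r+1)q$.

2. *$X_0$ meets $U$.* Condition on $W_0$. This determines $X_0$, and each point then lies in $U$ with probability at most $rq/(1-q)\le2rq$. So this event has probability at most $2r(r-1)q$.

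3. *$X_1\cup\dots\cup X_r$ meets $W_0$.* Condition on $W_1,\dots,W_r$. This determines $X_1,\dots,X_r$, and each point then lies in $W_0$ with probability at most $2q$. So this event has probability at most $2r(r-1)q$.

These bounds sum to $(4r^2-3r+1)q<1$, so we may fix an outcome in which no bad event occurs. The sets $X_1,\dots,X_r$ are pairwise disjoint and $|X_0|<r$, so $X_0\cap X_j=\emptyset$ for some $j\ge1$. Now both $W_0$ and $X_0$ are disjoint from both $W_j$ and $X_j$. Hence $A_0\subseteq W_0\cup X_0$ and $A_j\subseteq W_j\cup X_j$ are disjoint members of $\mathcal F$, a contradiction. ∎

*Proof of Theorem 1.* The average degree is $k|\mathcal F|/n$, so every degree is at most $\alpha k|\mathcal F|/n\le|\mathcal F|/(2r^2)$. The set given by Proposition 3 therefore meets at most half of the members of $\mathcal F$. Hence $|\mathcal F|\le2M$. ∎

## 3. The threshold $k=o(n)$

For completeness we recover the consequence stated in the abstract of [6], which is Proposition 12 there. By Theorem 1 with $r=2$, a regular intersecting family with $n\ge32k$ satisfies
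$$|\mathcal F|\le2^{14}\,\frac{k-1}{n-1}\binom{n-1}{k-1}.$$
This is $o\big(\binom{n-1}{k-1}\big)$ when $k=o(n)$.

For the converse we repeat the construction from [6]. Fix a projective plane with $v$ points and lines of size $\ell$. The ratio $p=\ell/v$ can be made arbitrarily small. For $m\ge2$, put $n=mv$ and $k=m\ell$, place the plane on $[v]$, and let $\mathcal F$ consist of all $k$-subsets of $[n]$ whose intersection with $[v]$ is a line.

This family is intersecting. It is also regular: each point of $[v]$ lies in a fraction $\ell/v=p$ of its members, and each other point in a fraction $(k-\ell)/(n-v)=p$. Finally, as $m\to\infty$,
$$\frac{|\mathcal F|}{\binom{n-1}{k-1}}=\frac{v\binom{n-v}{k-\ell}}{p\binom nk}\longrightarrow v\,p^{\ell-1}(1-p)^{v-\ell}>0.$$
So for every $c>0$ there are regular intersecting families with $n>ck$ and size $\Theta_c\big(\binom{n-1}{k-1}\big)$.
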